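\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bF}{\overline F}
\newcommand{\bP}{\overline\Phi}
\newcommand{\fs}{\mathsf s}
\newcommand{\fb}{\mathsf b}

\begin{document}
\title[Sums on a GW process under minimal moments]{Large deviations for sums on a Galton--Watson process under minimal moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60J80; Secondary 60F10}

\begin{abstract}
Let $R_n$ be the average of $Z_n$ centered i.i.d.\ variables, where $Z$ is a supercritical Galton--Watson process. We study $\PP(R_n\ge\eps_n)$ for $\eps_n\to0$ in the whole large deviation range, assuming only a finite offspring mean and a finite variance of the summands. In the Schr\"oder case this probability is equivalent to a Gaussian term plus a one-jump term, whatever the tail of the summands. In the B\"ottcher case we obtain exact asymptotics for light and for dominatedly varying tails. The two-term formula fails there for general tails, and a variational formula gives the logarithmic asymptotics for all of them. This sharpens the theorems of Fleischmann and Wachtel and answers their question on removing the $Z_1\log Z_1$ condition.
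\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Motivation}

Consider a \emph{Galton--Watson process} $Z=(Z_n)_{n\ge0}$ with $Z_0=1$, a non-degenerate offspring law $\{p_k\}$ and mean $m\in(1,\infty)$. Take i.i.d.\ variables $X,X_1,X_2,\dots$, independent of $Z$, with $\EE X=0$ and $\sigma^2:=\EE X^2\in(0,\infty)$. Put
\[
\bF(x):=\PP(X\ge x),\qquad S_k:=X_1+\dots+X_k,\qquad R_n:=S_{Z_n}/Z_n .
\]
Events involving $R_n$, or a sum or maximum over $i\le Z_n$, are understood to be intersected with $\{Z_n>0\}$. If $X$ has the law of $Z_1-m$, then $R_n$ has the law of the error of the Lotka--Nagaev estimator $Z_{n+1}/Z_n$ of $m$ \cite{Nag67}.

Deviations of a fixed size were studied by Athreya \cite{Ath94} and by Ney and Vidyashankar \cite{NV03,NV04}. The case $\eps_n\to0$ is the subject of Fleischmann and Wachtel \cite{FW06}, whose statements we quote with the numbering of the May 2006 preprint. They assume
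\begin{equation}\label{LlogL}
\EE Z_1\log Z_1<\infty
\end{equation}
and prove the following (the two cases and $\alpha,\beta,\mu$ are defined in Subsection~\ref{SS.Z}).
\begin{itemize}
\item In the Schr\"oder case, $\PP(R_n\ge\eps_n)$ has order $(\eps_n^2m^n)^{-\alpha}$ if $\EE(X^+)^{1+\alpha}<\infty$ (Theorem~5). Tails $\bF(x)\sim ax^{-\theta}$ with $2<\theta<1+\alpha$ are treated in Theorem~7.
\item In the B\"ottcher case, if $\EE\e^{h|X|}<\infty$ for some $h>0$, they determine $\log\PP(R_n\ge\eps_n)$ up to a factor $\mu^{\pm1}$, and asymptotically for special sequences (Theorem~9). For power tails they find the asymptotics if $\eps_nm^{n/2}n^{-1/2\beta}\to\infty$ (Theorem~10).
\end{itemize}
In Remark~11(c) they conjecture that \eqref{LlogL} is dispensable. He \cite{He16} later treated summands of infinite variance in the Schr\"oder case, still under \eqref{LlogL} and with a regularly varying right tail; that setting is not covered here. Doukhan, Fan and Gao \cite{DFG21} study the estimator under the random normalization $\sqrt{Z_n}$, which is a different problem.

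The \emph{purpose of this paper} is to remove both \eqref{LlogL} and all conditions on the tail of $X$. We obtain exact asymptotics for every $X$ in the Schr\"oder case. In the B\"ottcher case we obtain exact asymptotics for two classes of $X$ containing those of \cite{FW06}, and logarithmic asymptotics for every $X$.

\subsection{Growth and small values of $Z$}\label{SS.Z}

Let $f$ be the offspring generating function, $f_n$ its iterates and $q$ the extinction probability. Put $\mu:=\min\{k:p_k>0\}$ and $\gamma:=f'(q)=:m^{-\alpha}$, where $\alpha\in(0,\infty]$.

\begin{definition}[\textbf{The two cases}]
The \emph{Schr\"oder case} is $\mu\le1$, equivalently $\alpha<\infty$. The \emph{B\"ottcher case} is $\mu\ge2$; there we write $\mu=m^\beta$ with $\beta\in(0,1)$.\hfill$\Diamond$
\end{definition}

We use the following classical facts; see \cite[Chapter~III]{AH83}, \cite{DS76} and the summary in \cite[Section~1]{FW07}. There are Seneta--Heyde constants $c_n$, with $c_0=1$ and $1<c_{n+1}/c_n\uparrow m$, such that $Z_n/c_n\to W$ a.s. (The ratios are monotone because $1/c_n$ may be taken proportional to a backward orbit of the concave map $h\mapsto-\log f(\e^{-h})$.) The limit satisfies $\PP(W=0)=q$ and has a positive continuous density on $(0,\infty)$. Its Laplace transform $\varphi$ solves $\varphi(mu)=f(\varphi(u))$. Under \eqref{LlogL} we take $c_n=m^n$; otherwise $c_n=o(m^n)$.

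In the Schr\"oder case, $\gamma^{-n}(f_n(s)-q)\to\mathsf S(s)=\sum_i\nu_is^i$ on $[0,1)$, where $\nu_i\ge0$ for $i\ge1$, $\mathsf S(q)=0$ and $\mathsf S'(q)=1$. The positive function $\fs:=\mathsf S\circ\varphi$ therefore satisfies
\begin{equation}\label{s}
\fs(mu)=\gamma\,\fs(u),\qquad \varphi(u)-q\sim\fs(u)\asymp u^{-\alpha}\quad\text{as }u\to\infty .
\end{equation}
In the B\"ottcher case, for $0<s<1$,
\[
\log\mathsf B(s):=\lim_n\mu^{-n}\log f_n(s)=\log s+\sum_{j\ge0}\mu^{-j-1}\log\frac{f(f_j(s))}{f_j(s)^\mu}.
\]
The logarithms in the series lie in $[\log p_\mu,0]$. The series may be differentiated termwise, since $f_j(s)\le s$ and $f_j'(s)\le1/(1-s)$. So $\fb(u):=-\log\mathsf B(\varphi(u))=-\lim_j\mu^{-j}\log\varphi(m^ju)$ is positive, concave and $C^1$, with $\fb'>0$ and
\begin{equation}\label{b}
\fb(mu)=\mu\,\fb(u),\qquad\fb(u)\asymp u^\beta,\qquad-\log\varphi(u)=\fb(u)+O(1).
\end{equation}

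Define $g$ on $[1,\infty)$ by $g(c_r):=m^r$, interpolating $\log g$ linearly in $\log t$. The slopes decrease to $1$. Hence $g$ is regularly varying of index $1$, and
\begin{equation}\label{g}
s\,g(t)\le g(st)\le g(s)g(t),\qquad s,t\ge1 .
\end{equation}
Under \eqref{LlogL} we have $g(t)=t$; otherwise $g(t)/t\to\infty$.

\begin{definition}[\textbf{Large deviation range}]
A positive sequence $(\eps_n)$ is \emph{admissible} if $\eps_n\to0$ and $\eps_n^2c_n\to\infty$. We put
\[
\lambda(n,t):=m^n/g(t),\qquad\lambda_n:=\lambda(n,\eps_n^{-2}),\qquad u_n:=\lambda_n/2\sigma^2.\qquad\Diamond
\]
\end{definition}

From now on $(\eps_n)$ is admissible. By \eqref{g}, $\eps_n^2c_n\le\lambda_n\le g(\eps_n^2c_n)$ for large $n$, so $\lambda_n\to\infty$. Under \eqref{LlogL}, $\lambda_n=\eps_n^2m^n$. The effect of a single large summand will be measured by either of
\[
J_n:=\PP\Bigl(\max_{i\le Z_n}X_i\ge\eps_nZ_n\Bigr),\qquad
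K_n:=\EE\bigl[Z_n\bF(\eps_nZ_n\vee\eps_n^{-1})\bigr].
\]

\subsection{Large deviations in the Schr\"oder case}

Put $H(y):=\EE[W;W\le y]$ and
\[
\Psi(\lambda):=\frac{\lambda^\alpha}{\pi}\int_0^\infty\fs\Bigl(\frac{\lambda(1+v^2)}{2\sigma^2}\Bigr)\frac{\dd v}{1+v^2}.
\]
By \eqref{s}, $\Psi$ is positive and continuous, and $\Psi(m\lambda)=\Psi(\lambda)$.

\begin{theorem}[\textbf{Schr\"oder under arbitrary tails}]\label{T.S}
In the Schr\"oder case,
\begin{equation}\label{mainS}
\PP(R_n\ge\eps_n)\ \sim\ \lambda_n^{-\alpha}\Psi(\lambda_n)+J_n\ \sim\ \lambda_n^{-\alpha}\Psi(\lambda_n)+K_n .
\end{equation}
Moreover,
\begin{equation}\label{Kexpl}
K_n=(1+o(1))\,m^n\,\EE\Bigl[\frac{X/\eps_n}{g(X/\eps_n)}\,H\Bigl(\frac{g(X/\eps_n)}{m^n}\Bigr);\ X\ge\eps_n^{-1}\Bigr].
\end{equation}
\end{theorem}

Under \eqref{LlogL}, the last expectation is $\EE[W\bF(\eps_nm^nW\vee\eps_n^{-1})]$. For a deterministic number of summands, a formula of the type ``Gaussian term plus one jump'' needs regularity of $\bF$; see \cite{Nag79,BBY23}. Here the averaging over $Z_n$ takes the place of this regularity. Two-sided bounds of a similar shape are known for the Hsu--Robbins--Erd\H os series \cite{Pru97}.

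\begin{corollary}[\textbf{The sharp moment condition}]\label{C.mom}
In the Schr\"oder case, the relation $\PP(R_n\ge\eps_n)\sim\lambda_n^{-\alpha}\Psi(\lambda_n)$ holds for all admissible sequences if and only if
\begin{equation}\label{mom}
\EE\bigl[X\,g(X)^\alpha;\ X\ge1\bigr]<\infty .
\end{equation}
If \eqref{mom} fails, then $\lambda_n^\alpha\,\PP(R_n\ge\eps_n)\to\infty$ for some admissible sequence.
\end{corollary}

Under \eqref{LlogL}, condition \eqref{mom} reads $\EE(X^+)^{1+\alpha}<\infty$. So the hypothesis of \cite[Theorem~5]{FW06} is necessary, and the two bounds given there are replaced by an equivalence.

\begin{remark}[\textbf{On the conjecture of Fleischmann and Wachtel}]
The results of this and the next subsection remove \eqref{LlogL} from all four theorems of \cite{FW06}, but two changes are forced. First, $\eps_n^2m^n$ becomes $\lambda_n$ in the Gaussian terms, whereas $m^n$ becomes $c_n$ in the power-tail terms. Second, the $(1+\alpha)$-moment condition becomes \eqref{mom}. For $\alpha<1$ both conditions are automatic. If $\alpha\ge1$ and \eqref{LlogL} fails, then \eqref{mom} is strictly stronger, and Theorem~5 of \cite{FW06} is false under its original moment condition even after renormalization. The route proposed in \cite{FW06} was to extend the bound $\PP(Z_n=k)\le C/k$. We neither use nor prove this bound.\hfill$\Diamond$
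\end{remark}

\subsection{Large deviations in the B\"ottcher case}

For a random variable $Y$, let $I_Y(\eps):=\sup_{h\ge0}\{h\eps-\log\EE\e^{hY}\}$, and put
\[
G_n(I):=\frac{f_n(\e^{-I})}{\sqrt{4\pi u_n\fb'(u_n)}} .
\]
The tail $\bF$ is \emph{dominatedly varying} if it is positive and $\sup_{x>0}\bF(x/2)/\bF(x)<\infty$.

\begin{theorem}[\textbf{B\"ottcher under light or dominatedly varying tails}]\label{T.B}
Suppose the B\"ottcher case.
\begin{enumerate}
\item[(a)] If $\EE\e^{hX}<\infty$ for some $h>0$, then with $I_n:=I_X(\eps_n)$,
\[
\PP(R_n\ge\eps_n)\sim G_n(I_n).
\]
\item[(b)] If $\bF$ is dominatedly varying, then with $I_n:=I_{X\wedge\eps_n^{-1}}(\eps_n)$,
\[
\PP(R_n\ge\eps_n)\sim G_n(I_n)+J_n,\qquad J_n\sim K_n .
\]
\end{enumerate}
In both cases $\log G_n(I_n)\sim-\fb(u_n)$.
\end{theorem}

\begin{corollary}[\textbf{Regularly varying tails}]\label{C.rv}
In either case, if $\bF$ is regularly varying of index $-\theta$ with $\theta<1+\alpha$, then
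\begin{equation}\label{Krv}
K_n\sim c_n\bF(\eps_nc_n)\,\EE[W^{1-\theta};W>0].
\end{equation}
Suppose in addition the B\"ottcher case, \eqref{LlogL}, and $\bF(x)\sim ax^{-\theta}$. Then $\PP(R_n\ge\eps_n)$ is equivalent to $K_n$ if $\liminf\fb(u_n)/n>(\theta/2-1)\log m$, and to $G_n(I_n)$ if $\limsup\fb(u_n)/n<(\theta/2-1)\log m$.
\end{corollary}

The transition thus takes place at $\eps_nm^{n/2}\asymp n^{1/2\beta}$, and the power of $n$ in \cite[Theorem~10]{FW06} cannot be lowered.

For general tails several jumps may cooperate. For real $k\ge1$ define
\begin{align}
L_n(k)&:=\sup_{h\ge0}\{-\log f_n(\e^{-h})-hk\},\notag\\
Q_\eps(k)&:=\inf\Bigl\{\frac{x_0^2}{2\sigma^2k}+\sum_{i=1}^N\log^+\frac{i}{k\bF(x_i)}\Bigr\}.\label{Q}
\end{align}
The infimum runs over all \emph{configurations}: $N\ge0$, $x_0\ge0$ and $x_1,\dots,x_N\ge1/\eps$ with $x_0+\dots+x_N\ge\eps k$. We call $x_1,\dots,x_N$ the \emph{jumps}, and the terms in \eqref{Q} the \emph{costs}.

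\begin{theorem}[\textbf{B\"ottcher under arbitrary tails}]\label{T.U}
In the B\"ottcher case,
\[
-\log\PP(R_n\ge\eps_n)\ \sim\ \Lambda_n:=\inf_{1\le k\le c_n}\bigl\{L_n(k)+Q_{\eps_n}(k)\bigr\}.
\]
\end{theorem}

The three parts of $\Lambda_n$ pay for a small generation, for a Gaussian fluctuation, and for the jumps. For a deterministic number of arbitrary summands, Hahn and Klass \cite{HK97} determine the logarithm of the tail up to a factor $2$. We need the sharp constant, which Lemma~\ref{L.many} provides in our range. For Weibull tails one jump is enough, as it is for deterministic sums \cite{BKLP20}.

\begin{corollary}[\textbf{Weibull tails}]\label{C.W}
In the B\"ottcher case, let $-\log\bF(x)\sim ax^\rho$ with $a>0$ and $0<\rho<1$. Then
\[
-\log\PP(R_n\ge\eps_n)\sim\inf_{1\le k\le c_n}\ \min_{0\le y\le\eps_nk}\Bigl\{L_n(k)+\frac{(\eps_nk-y)^2}{2\sigma^2k}+ay^\rho\Bigr\}.
\]
\end{corollary}

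\begin{proposition}[\textbf{The tail conditions cannot be dropped}]\label{P.sharp}
Suppose the B\"ottcher case.
\begin{enumerate}
\item[(a)] We have $\log\PP(R_n\ge\eps_n)\sim-\fb(u_n)$ for all admissible sequences if and only if $\EE\e^{hX}<\infty$ for some $h>0$.
\item[(b)] There are an $X$ with all moments finite and an admissible sequence such that, along a subsequence and with $I_n$ as in Theorem~\ref{T.B}(b),
\[
\log\PP(R_n\ge\eps_n)=o\bigl(|\log(G_n(I_n)+J_n)|\bigr).
\]
\end{enumerate}
\end{proposition}

So the two-term formula, universal in the Schr\"oder case, can fail in the B\"ottcher case even on the logarithmic scale. Outside the classes of Theorem~\ref{T.B} we determine only the logarithm.

\section{Auxiliary results}

As in \cite{FW06}, we condition on $Z_n$, factorize $f_n=f_{n-r}\circ f_r$, and use a Fuk--Nagaev bound. Local limit theorems for $Z$ are replaced by Laplace transforms.

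Constants $C$ may depend on the two laws and on parameters that have been fixed. A statement made under limit assumptions is meant along every sequence satisfying them. It is therefore uniform, and in proving it we may pass to subsequences.

\subsection{Separate considerations: the process $Z$}

The norming $m^{n-r}c_r$ behind the first lemma appears in \cite[Theorem~4]{FW07}.

\begin{lemma}[\textbf{Comparison with $W$}]\label{L.comp}
Let $u>0$ and $0<\delta<1$. For all $t\ge t_0(u,\delta)$ and all $n\ge0$, with $\lambda=\lambda(n,t)$,
\[
\varphi((1+\delta)u\lambda)\le f_n(\e^{-u/t})\le\varphi((1-\delta)u\lambda).
\]
\end{lemma}

\begin{proof}
Let $c_r\le t<c_{r+1}$. As $t\to\infty$ we have $\lambda(r,t)\sim c_r/t\in[1/m,1]$. Also $f_r(\e^{-v/c_r})\to\varphi(v)$ locally uniformly, and $\varphi$ is strictly decreasing. This gives the claim for $n=r$ and large $t$. Since $f$ is strictly increasing and $f(\varphi(v))=\varphi(mv)$, the claims for $n$ and $n+1$ are equivalent.
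\end{proof}

The function $(1-\varphi(v))/v$ is monotone, and $1-\varphi(mv)\sim m(1-\varphi(v))$ as $v\to0$. So $1-\varphi$ is regularly varying of index $1$ at zero. Together with \eqref{s} and \eqref{b}, the lemma gives, for $t\to\infty$ and $u'\to u>0$,
\begin{align}
1-f_n(\e^{-u'/t})&\sim u\,(1-\varphi(\lambda))&&\text{if }\lambda\to0,\label{as0}\\
f_n(\e^{-u'/t})-q&\sim\fs(u\lambda)&&\text{if }\lambda\to\infty\text{ (Schr\"oder)},\label{asS}\\
-\log f_n(\e^{-u'/t})&\sim\fb(u\lambda)&&\text{if }\lambda\to\infty\text{ (B\"ottcher)}.\label{asB}
\end{align}
By convexity we also have $0\le q-f_n(0)\le\gamma^n$.

\begin{lemma}[\textbf{Tails of $Z_n$}]\label{L.tail}
For every finite $a\in(0,\alpha]$,
\[
\PP(0<Z_n\le t)\le C\lambda(n,t)^{-a},\qquad t\ge1,\ n\ge0 .
\]
For $t\le c_n$ this is at most $C(t/c_n)^a$. Moreover, $\sup_n\EE(Z_n/c_n)^s<\infty$ for $0<s<1$.
\end{lemma}

\begin{proof}
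For $t\ge t_0$ the probability is at most
\[
\e\bigl(f_n(\e^{-1/t})-f_n(0)\bigr)\le\e\bigl(\varphi(\lambda/2)-q+\gamma^n\bigr)\le C\lambda^{-a},
\]
because $\lambda\le m^n$. Smaller $t$ are covered by monotonicity. By \eqref{g}, $\lambda\ge c_n/t$ for $t\le c_n$, and $\lambda\le c_n/t$ for $t\ge c_n$. Finally, for $t\ge c_n\vee t_0$ and any $s'<1$,
\[
\PP(Z_n>t)\le2\bigl(1-f_n(\e^{-1/t})\bigr)\le2(1-\varphi(2\lambda))\le C(c_n/t)^{s'}.\qedhere
\]
\end{proof}

The next lemma is the source of the smoothing mentioned after Theorem~\ref{T.S}. Put $H_n(t):=\EE[Z_n;Z_n\le t]$.

\begin{lemma}[\textbf{Truncated means}]\label{L.H}
Let $n,t\to\infty$. In the B\"ottcher case, assume that $\lambda=\lambda(n,t)$ stays bounded. Then:
\begin{enumerate}
\item[(a)] $H_n(t)\sim t\lambda H(1/\lambda)$;
\item[(b)] $H_n(yt)\sim H_n(t)$ if $y\to1$, and $H_n(yt)=O(H_n(t))$ for fixed $y$;
\item[(c)] $H_n(t)\asymp t\lambda^{-\alpha}$ in the Schr\"oder case, provided $\lambda\ge1$.
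\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\lambda\to\lambda_*\in[0,\infty]$. It suffices to find numbers $a>0$ and a positive continuous function $H_*$ on $(0,\infty)$ such that
\[
H_n(yt)/(ta)\to H_*(y)\quad\text{and}\quad\lambda H(y/\lambda)/a\to H_*(y),\qquad y>0,
\]
with $a\asymp\lambda^{-\alpha}$ in the situation of (c). By monotonicity, such convergence is locally uniform.

The measures with distribution functions $y\mapsto H_n(yt)/t$ and $y\mapsto\lambda H(y/\lambda)$ have Laplace transforms $-\frac{\mathrm d}{\mathrm du}f_n(\e^{-u/t})$ and $-\frac{\mathrm d}{\mathrm du}\varphi(u\lambda)$. Limits of convex functions may be differentiated when the limit is smooth. So the continuity theorem \cite[XIII.1]{Fel71} applies in each of the following cases.

If $0<\lambda_*<\infty$, both $f_n(\e^{-u/t})$ and $\varphi(u\lambda)$ tend to $\varphi(u\lambda_*)$. Take $a=1$ and $H_*(y)=\lambda_*H(y/\lambda_*)$.

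If $\lambda_*=0$, take $a=1-\varphi(\lambda)$. By \eqref{as0}, both transforms divided by $a$ tend to $1$. So $H_*\equiv1$.

If $\lambda_*=\infty$, write $\lambda=m^jv$ with $j$ an integer and $v\to v_*\in[1,m]$. Take $a=\gamma^j$. By \eqref{s} and \eqref{asS}, both transforms divided by $a$ tend to $-\frac{\mathrm d}{\mathrm du}\fs(v_*u)$. This is the transform of the measure
\[
\sum_{i\ge1}\nu_i\,y\,\PP\bigl(v_*(W_1+\dots+W_i)\in\mathrm dy\bigr),
\]
where the $W_i$ are independent copies of $W$. The measure has no atoms and charges every interval $(0,y)$. Let $H_*$ be its distribution function.
\end{proof}

Sharper lower deviation results for a single value of $Z_n$ are in \cite{FW07,FW09}. We need only the following.

\begin{lemma}[\textbf{Lower deviations}]\label{L.low}
In the B\"ottcher case, $\PP(Z_n\le k)\le\e^{-L_n(k)}$, and the following hold.
\begin{enumerate}
\item[(a)] Fix $B>0$ and let $k=B\lambda_n^\beta\eps_n^{-2}$. Then $k/\mu^n\to\infty$ and $k/c_n\to0$. For large $n$, the ratio $L_n(k)/(B^{-\beta/(1-\beta)}\lambda_n^\beta)$ lies between two positive constants independent of $B$.
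\item[(b)] Fix $\eta>0$ and then a sufficiently small $\delta>0$. If $n\to\infty$, $k/\mu^n\to\infty$ and $k\le c_n$, then
\[
-\log\PP\bigl((1-2\delta)k\le Z_n\le(1-\delta)k\bigr)\le(1+\eta)L_n(k)+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is Chernoff's bound.

(a) Since $\beta<1$, we have $k/\mu^n=B\eps_n^{-2}/g(\eps_n^{-2})^\beta\to\infty$ and $k/c_n\le Bg(\eps_n^2c_n)^\beta/(\eps_n^2c_n)\to0$. By \eqref{asB} there is $C$ such that, for each fixed $u$ and large $n$,
\[
C^{-1}(u\lambda_n)^\beta\le-\log f_n(\e^{-u\eps_n^2})\le C(u\lambda_n)^\beta .
\]
For the lower bound, take $h=u\eps_n^2$ in the definition of $L_n$, with $u^{\beta-1}=2CB$. For the upper bound, use
$\e^{-L_n(k)}\ge\PP(Z_n\le k)\ge f_n(\e^{-u\eps_n^2})-\e^{-uB\lambda_n^\beta}$ with $u^{1-\beta}=2C/B$.

(b) If $k/c_n$ has a positive limit, so has the probability. So let $k/c_n\to0$. Take the largest $r<n$ with $c_r\mu^{n-r}\le k$. Then $r\to\infty$ and $n-r\to\infty$, and we may assume $k/(c_r\mu^{n-r})\to y\in[1,m/\mu]$. By \eqref{asB},
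\begin{equation}\label{GE}
-\mu^{r-n}\log\EE\e^{-uZ_n/c_r}\to\fb(u),\qquad u>0 .
\end{equation}
Hence $\liminf\mu^{r-n}L_n(k)\ge\fb^*(y):=\sup_{u>0}(\fb(u)-uy)$. The function $\fb^*$ is positive and continuous on $(0,\infty)$.

Put $z:=(1-\frac32\delta)y$ and choose $u$ with $\fb'(u)=z$; this is possible by \eqref{b}. Tilt the law of $Z_n$ by $\e^{-uZ_n/c_r}$. By \eqref{GE} and Chernoff's bound, $Z_n/(c_r\mu^{n-r})\to z$ in probability under the tilted law. Undoing the tilt, the left side in (b) is at most $\mu^{n-r}(\fb(u)-uz+o(1))=\mu^{n-r}(\fb^*(z)+o(1))$. For small $\delta$ we have $\fb^*(z)\le(1+\eta/2)\fb^*(y)$, uniformly in $y\in[1,m/\mu]$.
\end{proof}

\subsection{Separate considerations: the sums $S_k$}

In this subsection
\[
x:=\eps k,\qquad T:=\eps^2k,\qquad S_k^\eps:=\sum_{i\le k}(X_i\wedge\eps^{-1}).
\]
The first lemma is a variant of the Cram\'er--Petrov theorem in H\"oglund's form \cite{Hog79}. We prove it because the law of the summands may vary and has only two moments.

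\begin{lemma}[\textbf{No jump}]\label{L.cr}
Let $\eps\to0$ and $k\to\infty$. Let $Y=X\wedge y$, where either $y\asymp1/\eps$, or $y=\infty$ and $\EE\e^{h_0X}<\infty$ for some $h_0>0$. Then $I:=I_Y(\eps)\sim\eps^2/2\sigma^2$, and for independent copies $Y_i$ of $Y$,
\[
\PP(Y_1+\dots+Y_k\ge\eps k)\sim\bP(\sqrt{2kI}),
\]
where $\bP$ is the standard normal tail.
\end{lemma}

\begin{proof}
Let $\psi(h):=\log\EE\e^{hY}$. For $0\le h\le C\eps$, the variables $(1+Y^2)\e^{hY}$ have a common integrable majorant. So $\psi''\to\sigma^2$ uniformly on this interval. Also $\psi'(0)=-\EE(X-y)^+=o(\eps)$. Thus $\psi'(h)=\eps$ has a solution $h\sim\eps/\sigma^2$, and $I=h\eps-\psi(h)\sim\eps^2/2\sigma^2$.

If $T$ is bounded, the claim is the central limit theorem, since $Y\to X$ in $L^2$ and $\sqrt k\,\EE Y\to0$. Let $T\to\infty$. Tilt the $Y_i$ by $\e^{hY_i}$, and put $\tilde S:=\sum_{i\le k}(Y_i-\eps)$. The probability equals $\e^{-kI}\tilde\EE[\e^{-h\tilde S};\tilde S\ge0]$.

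Under the tilt, $Y-\eps$ is centered, its variance tends to $\sigma^2$, and its square is uniformly integrable. Its characteristic function $\chi$ therefore satisfies $\chi(v/\sqrt k)^k\to\e^{-\sigma^2v^2/2}$, and $|\chi(v)|\le\e^{-\sigma^2v^2/4}$ on a fixed neighborhood of $0$. Let $\phi$ be continuous and integrable, with compactly supported Fourier transform $\hat\phi$. Since $h\to0$ and $h\sqrt k\to\infty$, dominated convergence gives
\[
h\sigma\sqrt{2\pi k}\;\tilde\EE\phi(h\tilde S)=\frac{\sigma}{\sqrt{2\pi}}\int\hat\phi\Bigl(\frac v{h\sqrt k}\Bigr)\chi\Bigl(\frac v{\sqrt k}\Bigr)^k\dd v\to\int\phi .
\]
The function $\e^{-z}\mathbf 1_{\{z\ge0\}}$ lies between two such functions whose integrals are arbitrarily close to $1$ \cite{GV81}. So the probability is equivalent to $\e^{-kI}/(h\sigma\sqrt{2\pi k})\sim\e^{-kI}/\sqrt{4\pi kI}\sim\bP(\sqrt{2kI})$.
\end{proof}

\begin{lemma}[\textbf{One jump}]\label{L.one}
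Let $\Delta_k$ denote either $\PP(S_k\ge x>S_k^\eps)$ or $\PP(\max_{i\le k}X_i\ge x)$. Then $\Delta_k\le k\bF(x\wedge\eps^{-1})$. For $0<\delta\le\frac12$ and $D\ge1$ there is $C$ such that, whenever $T\ge2$,
\[
\Bigl(1-\frac CT\Bigr)k\bF((1+\delta)x)\le\Delta_k\le k\bF((1-\delta)x)+\frac CT\,k\bF\Bigl(\frac x{2D}\Bigr)+\frac C{T^D}\,k\bF\Bigl(\frac1\eps\Bigr).
\]
\end{lemma}

\begin{proof}
The first bound is a union bound. For the lower bound, consider the disjoint events
\[
\Bigl\{X_i\ge(1+\delta)x,\ \ \max_{j\ne i}X_j<x,\ \ |S_k-X_i|<\delta x\Bigr\},\qquad i\le k .
\]
On each of them $S_k\ge x$ and $S_k^\eps<x/T+\delta x\le x$. By Chebyshev's inequality, each has probability at least $(1-C/T)\bF((1+\delta)x)$.

The upper bound needs proof only for the first choice of $\Delta_k$. There the largest summand exceeds $1/\eps$. The first term covers the case that it is at least $(1-\delta)x$. If it lies in $[x/2D,(1-\delta)x)$, the other summands add up to at least $\delta x$, and Chebyshev's inequality gives the second term. If it is below $x/2D$, the others add up to at least $x/2$. The Fuk--Nagaev bound \cite{Nag79}
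\[
\PP\Bigl(S_j\ge u,\ \max_{i\le j}X_i\le v\Bigr)\le\Bigl(\frac{\e\sigma^2j}{uv}\Bigr)^{u/v},\qquad u,v>0,
\]
with $u=x/2$ and $v=x/2D$, then gives the third term.
\end{proof}

\begin{lemma}[\textbf{Any number of jumps}]\label{L.many}
Fix $0<\delta\le\frac18$. Let $\eps\to0$ and $T\to\infty$, with $k$ real. Then $Q:=Q_\eps(k)\to\infty$, and eventually, for integers $j$,
\begin{align}
\PP(S_j\ge\eps j)&\ge\e^{-(1+4\delta)Q}&&\text{if }(1-2\delta)k\le j\le(1-\delta)k,\label{manyL}\\
\PP(S_j\ge\eps j)&\le\e^{-(1-4\delta)Q}&&\text{if }j=(1+\delta)k.\label{manyU}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: cheap jumps.} Every jump is at least $1/\eps=x/T$. So in \eqref{Q} we may assume $N\le2T$ and $x_0\le x$. Put $\omega^2:=\EE[X^2;X\ge1/\eps]\to0$, so that $\bF(x_i)\le\omega^2/x_i^2$. Fix $M>0$. A jump of cost at most $M$ satisfies $x_i^2\le\omega^2\e^Mk/i$. Since $\sqrt{kT}=x$,
\begin{equation}\label{cheap}
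\text{among the first $2T$ jumps, those of cost at most $M$ have sum $o(x)$.}
\end{equation}
Hence, eventually, every configuration has $x_0\ge x/2$ or a jump of cost above $M$. Thus $Q\to\infty$. Note also that $Q\le T/2\sigma^2$, and that deleting some jumps and renumbering does not raise the cost of the others.

\emph{Step 2: proof of \eqref{manyL}.} Take a configuration of total cost $Q'\le Q+1$. Delete the jumps of cost at most $M$, where $M=M(\delta)$ is large. Let $y_1,\dots,y_l$ be the remaining ones. Then $l\le Q'/M\le T/(\sigma^2M)$. By \eqref{cheap},
\[
\sum_{i\le l}(y_i-1/\eps)\ge x-x_0-\delta x/4 .
\]
Choose $l$ disjoint blocks in $\{1,\dots,j\}$, each of size at least $k/4l$. Let $E_1$ be the event that, for every $i\le l$, the $i$th block contains a summand $\ge y_i$. Using $1-\e^{-z}\ge\frac12(z\wedge1)$ and $l!\ge(l/\e)^l$,
\[
\PP(E_1)\ge\prod_{i\le l}\frac12\Bigl(\frac{k\bF(y_i)}{4l}\wedge1\Bigr)\ge(8\e)^{-l}\prod_{i\le l}\Bigl(\frac{k\bF(y_i)}i\wedge1\Bigr).
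\]
Let $E_2:=\{S_j^\eps\ge x_0-3\delta x/4\}$. If $x_0\le\delta x/2$, then $\PP(E_2)\to1$ by Chebyshev's inequality. Otherwise Lemma~\ref{L.cr}, with $x_0/j$ in place of $\eps$, gives $-\log\PP(E_2)\le(1+o(1))x_0^2/2\sigma^2j$.

Since $S_j=S_j^\eps+\sum_{i\le j}(X_i-1/\eps)^+$, on $E_1\cap E_2$ we have $S_j\ge(1-\delta)x\ge\eps j$. Both events are increasing in the $X_i$, so they are positively correlated by Harris' inequality. Therefore
\[
-\log\PP(S_j\ge\eps j)\le\Bigl(\frac{1+o(1)}{1-2\delta}+\frac{\log8\e}M\Bigr)Q'+o(1),
\]
which gives \eqref{manyL} for large $M$.

\emph{Step 3: two exponential moments.} Let $j=(1+\delta)k$. Represent $X_i=\sup\{y:\bF(y)\ge U_i\}$ with independent uniform $U_i$. Write $U_{(1)}<U_{(2)}<\dots$ and $X_{(1)}\ge X_{(2)}\ge\dots$ for the order statistics of the first $j$ variables, so that $\bF(X_{(i)})\ge U_{(i)}$. Let $\tau$ be the number of summands $\ge1/\eps$, and $\Sigma$ the sum of the others. With $\kappa:=\delta/2\e$, put
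\[
x_0:=\Sigma^+\wedge x,\qquad\Xi:=\sum_{i\le\tau}\log^+\frac{\kappa i}{jU_{(i)}} .
\]
Let $l$ be the largest index with $jU_{(l)}<\kappa l$, and $l=0$ if there is none. Then $\e^\Xi\le\prod_{i\le l}\kappa l/(jU_{(i)})$. For fixed $l$, the density of $(jU_{(1)},\dots,jU_{(l)})$ on the ordered simplex is at most $1$. Hence
\begin{equation}\label{Xi}
\EE\e^{(1-\delta)\Xi}\le1+\sum_{l\ge1}\frac1{l!}\Bigl(\int_0^{\kappa l}\Bigl(\frac{\kappa l}v\Bigr)^{1-\delta}\dd v\Bigr)^l=1+\sum_{l\ge1}\frac{(\kappa l/\delta)^l}{l!}\le2 .
\end{equation}
Given $\tau$ and $U_{(1)},\dots,U_{(\tau)}$, the variable $\Sigma$ is a sum of at most $j$ independent copies of $X$ conditioned on $X<1/\eps$. This law has non-positive mean. By dominated convergence, its moment generating function is at most $\exp((1+o(1))\sigma^2h^2/2)$ for $0\le h\le\eps/\sigma^2$. So, conditionally, $\PP(\Sigma\ge z)\le\exp(-(1-o(1))z^2/2\sigma^2j)$ for $0\le z\le x$. As $(1-3\delta)/k\le(1-2\delta)/j$, the conditional expectation of $\exp((1-3\delta)x_0^2/2\sigma^2k)$ is bounded. With \eqref{Xi},
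\begin{equation}\label{expmom}
\EE\exp\Bigl((1-3\delta)\frac{x_0^2}{2\sigma^2k}+(1-\delta)\Xi\Bigr)\le C .
\end{equation}

\emph{Step 4: proof of \eqref{manyU}.} We claim that on the event $\{S_j\ge(1+\delta)x\}$,
\begin{equation}\label{claim}
Q\le\frac{x_0^2}{2\sigma^2k}+\frac\Xi{1-\delta}.
\end{equation}
This is clear if $x_0=x$. Otherwise, let $N\le\tau$ be minimal with $x_0+X_{(1)}+\dots+X_{(N)}\ge(1+\delta)x$. Then $N\le2T$. Delete the jumps of cost at most $M:=\delta^{-1}\log(2/\kappa)$. By \eqref{cheap}, what remains is a configuration. Each remaining jump, with its original index $i$, satisfies
\[
\log\frac{\kappa i}{jU_{(i)}}\ge\log\frac i{k\bF(X_{(i)})}-\log\frac2\kappa\ge(1-\delta)\log\frac i{k\bF(X_{(i)})}.
\]
This proves \eqref{claim}. On the same event, the exponent in \eqref{expmom} is thus at least $(1-3\delta)Q$. Markov's inequality and $Q\to\infty$ give \eqref{manyU}.
\end{proof}

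\subsection{Interplay between population size and summands}

We now average over $Z_n$. From here on $\eps=\eps_n$.

\begin{lemma}[\textbf{The Gaussian part}]\label{L.G}
Let $I_n\sim\eps^2/2\sigma^2$ and $\mathcal G_n:=\EE[\bP(\sqrt{2I_nZ_n});Z_n>0]$. In the Schr\"oder case, $\mathcal G_n\sim\lambda_n^{-\alpha}\Psi(\lambda_n)$. In the B\"ottcher case, $\mathcal G_n\sim G_n(I_n)$ and $\log G_n(I_n)\sim-\fb(u_n)$.
\end{lemma}

\begin{proof}
Craig's formula \cite{Cra91} states that $\bP(\sqrt{2z})=\frac1\pi\int_0^\infty\e^{-z(1+v^2)}\frac{\dd v}{1+v^2}$; one checks it by differentiating in $z$. It gives
\[
\mathcal G_n=\frac1\pi\int_0^\infty\bigl[f_n(\e^{-I_n(1+v^2)})-f_n(0)\bigr]\frac{\dd v}{1+v^2}.
\]
In the Schr\"oder case, $\gamma^n=o(\lambda_n^{-\alpha})$. By \eqref{asS}, the bracket equals $\fs(u_n(1+v^2))+o(\lambda_n^{-\alpha})$ for each $v$. It is decreasing in $v$, hence uniformly $O(\lambda_n^{-\alpha})$. Dominated convergence gives the claim.

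In the B\"ottcher case, the function $\Gamma_n(z):=-\log f_n(\e^{-zI_n})$ is increasing and concave. Write $u_n=m^jw$ with $j$ an integer and $w\to w_*\in[1,m]$. By \eqref{asB}, $\mu^{-j}\Gamma_n(z)\to\fb(w_*z)$. The limit is $C^1$, so the derivatives converge locally uniformly. Put $a_n:=u_n\fb'(u_n)\asymp\mu^j$. Then
\[
\Gamma_n(1+v^2/a_n)-\Gamma_n(1)\to v^2,\qquad\Gamma_n(1+v^2)-\Gamma_n(1)\ge a_n(v^2\wedge1)/C .
\]
The range $v>1$ of the integral is therefore negligible. On $v\le1$, rescaling by $\sqrt{a_n}$ and dominated convergence give $\mathcal G_n\sim\e^{-\Gamma_n(1)}/\sqrt{4\pi a_n}=G_n(I_n)$. Finally, $\Gamma_n(1)\sim\fb(u_n)\asymp a_n$.
\end{proof}

\begin{lemma}[\textbf{The one-jump part}]\label{L.J}
Let $\Delta_k$ be as in Lemma~\ref{L.one}, with $\Delta_0:=0$. In the Schr\"oder case,
\[
\EE\Delta_{Z_n}=(1+o(1))K_n+o(\lambda_n^{-\alpha}).
\]
In the B\"ottcher case with dominatedly varying $\bF$, we have $\EE\Delta_{Z_n}\sim K_n$.
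\end{lemma}

\begin{proof}
For $a,y>0$, Fubini's theorem gives
\begin{equation}\label{fub}
K_n(a,y):=\EE\bigl[Z_n\bF(a\eps Z_n\vee y)\bigr]=\EE\bigl[H_n(X/a\eps);\ X\ge y\bigr].
\end{equation}
In particular $K_n=K_n(1,1/\eps)$. The identity moves the factor $a$ from the possibly irregular $\bF$ to the regular function $H_n$.

\emph{Schr\"oder case.} Take $D:=2\alpha+2$ and $A\ge2D$. By Lemma~\ref{L.tail} and \eqref{g},
\begin{equation}\label{small}
\PP(0<\eps^2Z_n\le s)\le C(s^\alpha\vee s^{2\alpha})\lambda_n^{-\alpha},\qquad s>0 .
\end{equation}
For $s\le\eps^2k\le A$ with $s\le1$, we have $\Delta_k\le A\eps^{-2}\bF(s/\eps)\to0$. Since $s$ is arbitrary, \eqref{small} yields $\EE[\Delta_{Z_n};\eps^2Z_n\le A]=o(\lambda_n^{-\alpha})$.

On $\{\eps^2Z_n>A\}$ we apply Lemma~\ref{L.one}. By \eqref{small}, its last term contributes at most
\[
C\eps^{-2}\bF(1/\eps)\,\EE\bigl[(\eps^2Z_n)^{1-D};\ \eps^2Z_n>1\bigr]=o(\lambda_n^{-\alpha}).
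\]
For $a\ge1/2D$, the expectation $\EE[Z_n\bF(a\eps Z_n);\eps^2Z_n>A]$ differs from $K_n(a,1/\eps)$ by at most
\[
A\eps^{-2}\bF(1/\eps)\,\PP(0<\eps^2Z_n\le A)=o(\lambda_n^{-\alpha}).
\]
Let $\eta>0$. By \eqref{fub} and Lemma~\ref{L.H}(b), there is $\delta$ such that, for large $n$,
\[
|K_n(1\pm\delta,1/\eps)-K_n|\le\eta K_n,\qquad K_n(1/2D,1/\eps)\le CK_n .
\]
Altogether $|\EE\Delta_{Z_n}-K_n|\le(\eta+C/A)K_n+o(\lambda_n^{-\alpha})$, where $C$ depends on $\delta$ but not on $A$. Let $A\to\infty$ and then $\eta\to0$.

\emph{B\"ottcher case.} There is $d$ such that $\bF(y/s)\le Cs^d\bF(y)$ for $y>0$ and $s\ge1$. Take $D:=d+1$. The last two terms in Lemma~\ref{L.one} are then at most $CT^{-1}k\bF(\eps k)$. That lemma, with $\delta=\frac12$, also shows that $\Delta_k\le Ck\bF(\eps k)$ for all $k$.

By \eqref{fub}, $K_n\ge H_n(c_n)\bF(\eps c_n)\ge c_n\bF(\eps c_n)/C$ for large $n$. So for $A\ge2$, Lemma~\ref{L.tail} with $a=d+1$ gives
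\[
\EE\bigl[Z_n\bF(\eps Z_n/2);\ Z_n\le2c_n/A\bigr]\le CK_n\,\EE\bigl[(c_n/Z_n)^d;\ Z_n\le2c_n/A\bigr]\le CK_n/A .
\]
Put $y_n:=\eps c_n/A$. The last display shows that the following are $O(K_n/A)$, with constants independent of $A$ and of $a\in[\frac12,\frac32]$:
\[
\EE[\Delta_{Z_n};Z_n\le c_n/A],\qquad K_n(a,y_n)-\EE[Z_n\bF(a\eps Z_n);Z_n>c_n/A],\qquad K_n-K_n(1,y_n).
\]
On $\{Z_n>c_n/A\}$ we have $T\to\infty$ uniformly. Hence, for fixed $\delta$ and up to errors $O(K_n/A)+o(K_n)$, the value $\EE\Delta_{Z_n}$ lies between $K_n(1+\delta,y_n)$ and $K_n(1-\delta,y_n)$. For $t\ge c_n/A$ we have $\lambda(n,t)\le g(A)$, so Lemma~\ref{L.H}(b) applies in \eqref{fub}. It shows that $K_n(1\pm\delta,y_n)/K_n(1,y_n)$ is arbitrarily close to $1$ for small $\delta$ and large $n$. Let $\delta\to0$ and then $A\to\infty$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorems~\ref{T.S} and~\ref{T.B}}

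Since $S_k\ge S_k^\eps$,
\[
\PP(R_n\ge\eps)=\PP(S^\eps_{Z_n}\ge\eps Z_n)+\PP(S_{Z_n}\ge\eps Z_n>S^\eps_{Z_n}).
\]
Fix $k_1$. In the Schr\"oder case, $\PP(0<Z_n\le k_1)=O(\gamma^n)=o(\lambda_n^{-\alpha})$. In the B\"ottcher case this probability vanishes for large $n$. So by Lemma~\ref{L.cr}, the first term is equivalent to $\mathcal G_n$ with $I_n=I_{X\wedge\eps^{-1}}(\eps)$, and Lemma~\ref{L.G} evaluates it. The second term and $J_n$ are the two versions of $\EE\Delta_{Z_n}$ in Lemma~\ref{L.J}. This proves \eqref{mainS} and Theorem~\ref{T.B}(b).

Formula \eqref{Kexpl} follows from \eqref{fub} and Lemma~\ref{L.H}(a), applied uniformly in $t=X/\eps\ge\eps^{-2}$. Theorem~\ref{T.B}(a) follows from Lemma~\ref{L.cr} with $Y=X$ and Lemma~\ref{L.G}.\hfill$\square$

\subsection{Proof of Corollaries~\ref{C.mom} and~\ref{C.rv}}

By Lemma~\ref{L.tail}, $H_n(t)\le Ct\lambda(n,t)^{-\alpha}$. With \eqref{fub} and \eqref{g} this gives
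\[
\lambda_n^\alpha K_n\le C\,\EE\bigl[\eps^{-1}X\,g(\eps X)^\alpha;\ X\ge1/\eps\bigr].
\]
If $\alpha<1$, then $g(s)^\alpha\le Cs$, and the integrand is at most $CX^2$. If $\alpha\ge1$, then $g(\eps X)\le\eps g(X)$, and the integrand is at most $Xg(X)^\alpha$. So \eqref{mom} implies $K_n=o(\lambda_n^{-\alpha})$.

Conversely, suppose \eqref{mom} fails. For a fixed small $\eps$ and large $n$, Lemma~\ref{L.H}(c) gives
\[
\lambda(n,\eps^{-2})^\alpha\,\EE\bigl[H_n(X/\eps);X\ge1/\eps\bigr]\ge\frac{\EE[Xg(X)^\alpha;\ 1/\eps\le X\le\eps c_n]}{C\,g(\eps^{-2})^\alpha}.
\]
The right side tends to infinity with $n$. So $\lambda_n^\alpha K_n\to\infty$ if $\eps_n\to0$ slowly enough. Corollary~\ref{C.mom} now follows from \eqref{mainS}.

For Corollary~\ref{C.rv}, note that $\theta\ge2$. With $W_n:=Z_n/c_n$,
\[
\frac{K_n}{c_n\bF(\eps c_n)}=\EE\Bigl[W_n\frac{\bF(\eps c_nW_n\vee\eps^{-1})}{\bF(\eps c_n)};\ W_n>0\Bigr].
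\]
The integrand tends a.s.\ to $W^{1-\theta}\mathbf 1_{\{W>0\}}$. By Potter's bounds it is at most $C(1\vee W_n^{-p})$ for some $p\in(\theta-1,\alpha)$. It is thus uniformly integrable by Lemma~\ref{L.tail}, and \eqref{Krv} follows. Under the additional assumptions,
\[
\log K_n=-(\theta/2-1)\,n\log m-(\theta/2)\log\lambda_n+O(1).
\]
Compare this with $\log G_n(I_n)\sim-\fb(u_n)$, and note that $\log\lambda_n=o(\fb(u_n))$.\hfill$\square$

\subsection{Proof of Theorem~\ref{T.U}}

Lemma~\ref{L.low}(a) with $B=1$ and the bound $Q_\eps(k)\le\eps^2k/2\sigma^2$ give $\Lambda_n\le C\lambda_n^\beta$. By the same lemma we can fix a small $B$ such that $k_0:=B\lambda_n^\beta\eps^{-2}$ satisfies $L_n(k_0)\ge\Lambda_n+2$ for large $n$. As $L_n$ is non-increasing, the infimum defining $\Lambda_n$ may be restricted to $k\ge k_0$. In this range $\eps^2k\to\infty$ and $k/\mu^n\to\infty$, so Lemmas~\ref{L.low}(b) and~\ref{L.many} apply uniformly. In particular $\Lambda_n\to\infty$. Fix $\eta\in(0,\frac12)$ and a sufficiently small $\delta\le\eta/4$.

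\emph{Lower bound.} Choose $k$ with $L_n(k)+Q_\eps(k)\le\Lambda_n+1$, and restrict to the event $(1-2\delta)k\le Z_n\le(1-\delta)k$. Lemma~\ref{L.low}(b) and \eqref{manyL} give
\[
-\log\PP(R_n\ge\eps)\le(1+\eta)\Lambda_n+O(1).
\]

\emph{Upper bound.} The event $\{Z_n\le k_0\}$ has probability at most $\e^{-\Lambda_n}$. Next let $k_0<j\le c_n$ and $k:=j/(1+\delta)$. By Lemma~\ref{L.low},
\[
L_n(k)\le L_n((1-\delta)j)\le-\log\PP(Z_n\le(1-\delta)j)\le(1+\eta)L_n(j)+C .
\]
Since $Q_\eps(k)\ge\Lambda_n-L_n(k)$, inequality \eqref{manyU} yields
\begin{equation}\label{mid}
\PP(S_j\ge\eps j)\le C\exp\bigl(-(1-\eta)\Lambda_n+(1-\eta^2)L_n(j)\bigr).
\end{equation}
Let $F_n$ be the distribution function of $Z_n$. Then $\e^{L_n}\le1/F_n$, and $\PP(F_n(Z_n)\le v)\le v$. Hence $\EE\exp((1-\eta^2)L_n(Z_n))\le\eta^{-2}$. So the event $\{k_0<Z_n\le c_n\}$ contributes at most $C\e^{-(1-\eta)\Lambda_n}$.

It remains to treat $Z_n>c_n$. Since $L_n(c_n/3)\le-\log\PP(Z_n\le c_n/3)=O(1)$, the bound \eqref{mid} gives
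\[
p:=\max_{c_n/3\le j\le c_n}\PP(S_j\ge\eps j)\le C\e^{-(1-\eta)\Lambda_n}.
\]
For $j>c_n$, split the $j$ summands into at most $3j/c_n$ blocks with sizes in $[c_n/3,c_n]$. If $S_j\ge\eps j$, then some block has average at least $\eps$. Thus
\[
\PP(S_j\ge\eps j)\le1\wedge(3jp/c_n)\le(3jp/c_n)^{1-\eta}.
\]
By Lemma~\ref{L.tail}, the event $\{Z_n>c_n\}$ contributes at most $Cp^{1-\eta}$. Altogether $\PP(R_n\ge\eps)\le C\e^{-(1-\eta)^2\Lambda_n}$. Letting $\eta\to0$ finishes the proof.\hfill$\square$

\subsection{Proof of Corollary~\ref{C.W}}

With $x=\eps k$ and $T=\eps^2k$, put
\[
Q'(k):=\min_{0\le y\le x}\bigl\{(x-y)^2/2\sigma^2k+ay^\rho\bigr\}\le T/2\sigma^2 .
\]
As in the previous proof, both infima over $k$ may be restricted to a range in which $T\to\infty$. So it suffices to show that $Q_\eps(k)\sim Q'(k)$ there.

For the upper bound, use one jump of size $y$ if $y\ge1/\eps$. If $y<1/\eps=o(x)$, use no jump.

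For the lower bound, fix $\delta>0$ and take a configuration with $N\le2T$. The jumps with $-\delta\log\bF(x_i)\le\log(k/i)$ have sum at most
\[
C\sum_{i\le2T}\log^{1/\rho}(k/i)=O\bigl(T\log^{1/\rho}(1/\eps)\bigr)=o(x).
\]
Every other jump costs at least $(1-2\delta)ax_i^\rho$. If $y$ is the sum of these other jumps, then by subadditivity they cost at least $(1-2\delta)ay^\rho$, and $x_0+y\ge(1-o(1))x$. Multiplying $x_0$ and $y$ by $1+o(1)$, we get $Q_\eps(k)\ge(1-2\delta-o(1))Q'(k)$.\hfill$\square$

\subsection{Proof of Proposition~\ref{P.sharp}}

The ``if'' part of (a) is contained in Theorem~\ref{T.B}. Suppose now that $X$ has no positive exponential moment. Then there are $z_l\to\infty$ and $\eta_l\to0$ with
\[
1-\log\bF(z_l)=o(\eta_lz_l).
\]
Choose increasing integers $n_l$ with $\lambda(n_l,\eta_l^{-2})^\beta\ge\eta_lz_l$. Put $\eps_{n_l}:=\eta_l$, and $\eps_n:=1/n$ for all other $n$. This sequence is admissible.

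For $n=n_l$ and fixed $B$, take $k=B\lambda_n^\beta\eps^{-2}$. Use the configuration with $x_0=0$ and $N=\lceil\eps k/z_l\rceil$ jumps of size $z_l$. Since $N\le(B+1)\lambda_n^\beta/(\eta_lz_l)$ and $N\le k$,
\[
Q_\eps(k)\le-N\log\bF(z_l)=o(\lambda_n^\beta).
\]
Letting $B\to\infty$ in Lemma~\ref{L.low}(a), we obtain $\Lambda_n=o(\lambda_n^\beta)$ along $(n_l)$. As $\fb(u_n)\asymp\lambda_n^\beta$, Theorem~\ref{T.U} completes the proof of (a).

For (b), start from a large $z_1$. Given $z_l$, put $\eta_l:=z_l^{-1/4}$, choose $n_l$ as above and so large that $\eta_l\mu^{n_l}>z_l$, and put $z_{l+1}:=4z_l+m^{4n_l}$. Let $\PP(X=z_l)=\e^{-\sqrt{z_l}}$, and place the remaining mass at one negative point so that $\EE X=0$. All moments of $X$ are finite. By the argument above, $\log\PP(R_n\ge\eps_n)=o(\lambda_n^\beta)$ along $(n_l)$.

On the other hand, for $n=n_l$ we have $\eps_nZ_n\ge\eta_l\mu^n>z_l$. Therefore
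\[
J_n\le m^n\bF(z_{l+1})\le2m^n\exp(-m^{2n}).
\]
Since $\lambda_n\le m^n$, Lemmas~\ref{L.cr} and~\ref{L.G} give $-\log(G_n(I_n)+J_n)\sim\fb(u_n)\asymp\lambda_n^\beta$.\hfill$\square$

{\small
\begin{thebibliography}{BKLP20}

\bibitem[AH83]{AH83} S.~Asmussen and H.~Hering. \emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem[Ath94]{Ath94} K.~B. Athreya. Large deviation rates for branching processes. I. Single type case. \emph{Ann. Appl. Probab.} 4 (1994), 779--790.

\bibitem[BBY23]{BBY23} Q.~Berger, M.~Birkner and L.~Yuan. Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon. arXiv:2303.12505.

\bibitem[BKLP20]{BKLP20} F.~Brosset, T.~Klein, A.~Lagnoux and P.~Petit. Probabilistic proofs of large deviation results for sums of semiexponential random variables and explicit rate function at the transition. arXiv:2007.08164.

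\bibitem[Cra91]{Cra91} J.~W. Craig. A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. \emph{Proc. IEEE MILCOM} (1991), 571--575.

\bibitem[DFG21]{DFG21} P.~Doukhan, X.~Fan and Z.-Q. Gao. Cram\'er moderate deviations for a supercritical Galton--Watson process. arXiv:2109.12374.

\bibitem[DS76]{DS76} S.~Dubuc and E.~Seneta. The local limit theorem for the Galton--Watson process. \emph{Ann. Probab.} 4 (1976), 490--496.

\bibitem[Fel71]{Fel71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, New York, 1971.

\bibitem[FW06]{FW06} K.~Fleischmann and V.~Wachtel. Large deviations for sums defined on a Galton--Watson process. arXiv:math/0605617. Published as: Large deviations for sums indexed by the generations of a Galton--Watson process. \emph{Probab. Theory Related Fields} 141 (2008), 445--470.

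\bibitem[FW07]{FW07} K.~Fleischmann and V.~Wachtel. Lower deviation probabilities for supercritical Galton--Watson processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 233--255.

\bibitem[FW09]{FW09} K.~Fleischmann and V.~Wachtel. On the left tail asymptotics for the limit law of supercritical Galton--Watson processes in the B\"ottcher case. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 201--225.

\bibitem[GV81]{GV81} S.~W. Graham and J.~D. Vaaler. A class of extremal functions for the Fourier transform. \emph{Trans. Amer. Math. Soc.} 265 (1981), 283--302.

\bibitem[HK97]{HK97} M.~G. Hahn and M.~J. Klass. Approximation of partial sums of arbitrary i.i.d.\ random variables and the precision of the usual exponential upper bound. \emph{Ann. Probab.} 25 (1997), 1451--1470.

\bibitem[He16]{He16} H.~He. On large deviation rates for sums associated with Galton--Watson processes. \emph{Adv. in Appl. Probab.} 48 (2016), 672--690.

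\bibitem[H\"og79]{Hog79} T.~H\"oglund. A unified formulation of the central limit theorem for small and large deviations from the mean. \emph{Z. Wahrsch. Verw. Gebiete} 49 (1979), 105--117.

\bibitem[Nag67]{Nag67} A.~V. Nagaev. On estimating the expected number of direct descendants of a particle in a branching process. \emph{Theory Probab. Appl.} 12 (1967), 314--320.

\bibitem[Nag79]{Nag79} S.~V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem[NV03]{NV03} P.~E. Ney and A.~N. Vidyashankar. Harmonic moments and large deviation rates for supercritical branching processes. \emph{Ann. Appl. Probab.} 13 (2003), 475--489.

\bibitem[NV04]{NV04} P.~E. Ney and A.~N. Vidyashankar. Local limit theory and large deviations for supercritical branching processes. \emph{Ann. Appl. Probab.} 14 (2004), 1135--1166.

\bibitem[Pru97]{Pru97} A.~R. Pruss. A two-sided estimate in the Hsu--Robbins--Erd\H os law of large numbers. \emph{Stochastic Process. Appl.} 70 (1997), 173--180.

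\end{thebibliography}
}

\end{document}
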